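\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Orthonormal Strichartz estimates from approximate dispersion and uniform resolvent estimates for repulsive Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Keel-Tao type theorem for orthonormal systems in which the propagator need not satisfy a dispersive estimate. It suffices that, at each time scale $2^j$, some perturbation of the Hamiltonian of norm $\delta_j2^{-j}$ satisfies one. We find the sharp summability condition on $\{\delta_j\}$. For the time exponent $q$ and coefficients in $l^\beta$, it is $l^q$ if $\beta<q/2$, $l^2$ if $\beta=q/2>1$, and $l^1$ if $q=2$. We then study $-\Delta-x^2+V$ with large potentials which may grow quadratically and have limited regularity. We characterize the decreasing radial weights for which the resolvent is bounded uniformly in the energy; the weight $\langle\log\langle x\rangle\rangle^{-s}$ works exactly when $s>1/2$. We also determine the range of the global orthonormal Strichartz estimates, apart from one point in dimension one.
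\end{abstract}

\section{Introduction}
Let $H$ be a self-adjoint operator on a Hilbert space $\mathcal H$, let $X$ be a $\sigma$-finite measure space, and let $\Gamma:\mathcal H\to L^2(X)$ be bounded. Typically $\mathcal H=L^2(X)$ and $\Gamma=\phi(H)$. An orthonormal Strichartz estimate for the equation $i\partial_tu=Hu$ is an inequality
\begin{equation}\label{OS}
\Big\|\sum_n\nu_n|\Gamma e^{-itH}f_n|^2\Big\|_{L^{q/2}_tL^{r/2}_x}\lesssim\|\nu\|_{l^\beta}
\end{equation}
valid for all orthonormal systems $\{f_n\}$ in $\mathcal H$ and all sequences $\nu$. The case $\beta=1$ is the ordinary Strichartz estimate. Keel and Tao \cite{KT} derived it for $\sigma$-admissible pairs (see Notations) from
\begin{equation}\label{disp}
\|\Gamma e^{-itH}\Gamma^*\|_{1\to\infty}\lesssim|t|^{-\sigma}.
\end{equation}
Estimates with $\beta>1$ were obtained for $H=-\Delta$ in \cite{FLLS} and \cite{FS}. In that case $\beta$ cannot exceed
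\[
\beta_*=\min\Big\{\frac q2,\frac{2r}{r+2}\Big\},
\]
and $\beta=\beta_*$ fails where the two numbers agree (\cite{FLLS}, \cite{FS2}, \cite{BHLNS}).

Hoshiya \cite[Theorem 1.1]{H} proved that \eqref{disp}, with $\Gamma=\phi(H)$, implies \eqref{OS} for $r<\infty$. His exponent is $\beta_*$ when $\frac{2r}{r+2}<\frac q2$, and is smaller otherwise. See also \cite{FMSW}. Hadama and Toyoshima \cite{HT} then removed the group structure. They reached $\beta=q/2$ for $\frac q2<\frac{2r}{r+2}$ and $\sigma>1$. At $\frac q2=\frac{2r}{r+2}$, for $\sigma>1/2$, they proved the restricted estimate
\begin{equation}\label{ROS}
\Big\|\sum_n\nu_n|\Gamma e^{-itH}f_n|^2\Big\|_{L^{q/2}_tL^{r/2}_x}\lesssim\|\nu\|_{l^{q/2,1}}.
\end{equation}
The remaining cases for the free propagator are settled in \cite{GHT}, and fractal time sets are treated in \cite{FLL}.

The abstract theorems of \cite{KT}, \cite{H}, \cite{FMSW} and \cite{HT} all require the propagator itself to disperse. This property is sensitive to small rough perturbations of $H$. Our first result replaces it by a much weaker one: the Hamiltonian may be modified, and the modification may be different at each time scale.

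\begin{thm}\label{main}
Let $\sigma>0$. Suppose that there are bounded self-adjoint operators $E_j$ on $\mathcal H$ such that, uniformly in $j\in\Z$,
\begin{equation}\label{appdisp}
\|\Gamma e^{-it(H+E_j)}\Gamma^*\|_{1\to\infty}\lesssim|t|^{-\sigma}\qquad\text{for }2^j\le|t|\le2^{j+2}.
\end{equation}
Set $\delta_j=2^j\|E_j\|$, and let $(q,r)$ be $\sigma$-admissible with $r>2$.
\begin{enumerate}
\item If $\delta\in l^q$, then \eqref{OS} holds whenever $1\le\beta\le\frac{2r}{r+2}$ and $\beta<\frac q2$.
\item If $\delta\in l^2$ and $r<\infty$, then \eqref{OS} holds with $\beta=\frac q2$ when $1<\frac q2<\frac{2r}{r+2}$, and \eqref{ROS} holds when $\frac q2=\frac{2r}{r+2}$.
\item If $\delta\in l^1$ and $q=2$, then \eqref{OS} holds with $\beta=1$.
\end{enumerate}
\end{thm}

Each of the three summability conditions is sharp.

\begin{thm}\label{sharp}
Let $\epsilon=\{\epsilon_j\}_{j\ge0}\subset[0,1]$ be nonincreasing. There exist $\mathcal H,X,H,\Gamma$ and $E_j$ satisfying \eqref{appdisp} for every $\sigma>0$, with $\delta_j=0$ for $j<0$ and $\delta_j\le\epsilon_j$ for $j\ge0$, such that for every $r\in[2,\infty]$:
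\begin{enumerate}
\item \eqref{OS} with $2\le q<\infty$ and $\beta=1$ implies $\epsilon\in l^q$;
\item \eqref{ROS} with $2<q<4$ implies $\epsilon\in l^2$;
\item \eqref{OS} with $q=2$ and $\beta=1$ implies $\epsilon\in l^1$.
\end{enumerate}
\end{thm}

\begin{remark}
Taking $E_j=0$ gives \cite[Theorem 1.1]{H} together with the critical estimates of \cite{HT}; the new content concerns $E_j\ne0$. The group structure is inessential, see Remark \ref{family}. Condition \eqref{appdisp} with $\delta\in l^1$ does not imply \eqref{disp} for any positive exponent. Indeed, for $\epsilon_j=(1+j)^{-2}$ the example of Theorem \ref{sharp} satisfies $\|\Gamma e^{-itH}\Gamma^*\|_{1\to\infty}\gtrsim(\log t)^{-2}$ along a sequence $t\to\infty$.
\end{remark}

We turn to the repulsive Hamiltonian $H=-\Delta-x^2+V$ on $L^2(\R^d)$, $d\ge1$. Let $\one_0$ be the indicator function of $\{|x|<1\}$, and $\one_k$ that of $\{2^{k-1}\le|x|<2^k\}$ for $k\ge1$. We call a real function $V_S$ \emph{short range} if $\sum_k\|\one_kV_S\|_\infty<\infty$. We consider $V=V_L+V_S$, where $V_S$ is short range and $V_L\in C^2(\R^d;\R)$ satisfies one of the following:
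\begin{itemize}
\item[(A1)] $|(x\cdot\nabla)^2V_L|\lesssim\langle x\rangle^2$ and $\limsup_{|x|\to\infty}|x|^{-2}x\cdot\nabla V_L<2$.
\item[(A2)] The Hessian $\nabla^2V_L$ is bounded, and $\nabla^2V_L\le2-c$ outside a compact set for some $c>0$.
\end{itemize}
Note that (A2) implies (A1), and (A1) implies $|V_L|+|x\cdot\nabla V_L|\lesssim\langle x\rangle^2$. By the Faris-Lavine theorem, $H$ is essentially self-adjoint on $C_0^\infty(\R^d)$.

\begin{thm}\label{res}
Assume {\rm(A1)}. Then
\begin{equation}\label{besov}
\sup_{z\in\C\setminus\R}\ \sup_{k,l\ge0}\|\one_k(H-z)^{-1}\one_l\|_{2\to2}<\infty.
\end{equation}
Moreover, for a nonincreasing function $w:[0,\infty)\to[0,\infty)$,
\[
\sup_{z\in\C\setminus\R}\|w(|x|)(H-z)^{-1}w(|x|)\|_{2\to2}<\infty\iff\int_1^\infty w(\rho)^2\frac{d\rho}\rho<\infty.
\]
\end{thm}

In particular, $\langle\log\langle x\rangle\rangle^{-s}$ is allowed if and only if $s>1/2$. Uniform estimates were proved in \cite{KaYo} for polynomially decaying weights and potentials. In \cite{H} they were proved for $s=1$, assuming $|\partial^\alpha V|\lesssim\langle x\rangle^{-|\alpha|}$ for all $\alpha$ and a global positive commutator inequality. Every such symbol satisfies (A2), so the commutator hypothesis is unnecessary. Estimates with $s>1/2$ on bounded energy intervals are given in \cite{BCHM} and \cite{I}. The latter paper includes a Besov space bound. It requires only one derivative of $V_L$, but also $V_L=O(|x|^2(\log|x|)^{-1-\rho})$ for some $\rho>0$.

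\begin{thm}\label{rep}
Assume {\rm(A2)}. Let $q\in[2,\infty]$, $r\in(2,\infty]$, $(q,r)\ne(2,\infty)$ and $\beta\ge1$. Then \eqref{OS} holds with $\Gamma=1$ if and only if
\[
\frac2q+\frac dr\ge\frac d2,\qquad\beta\le\beta_*,\qquad(q,r,\beta)\ne\Big(\frac{2(d+1)}d,\frac{2(d+1)}{d-1},\frac{d+1}d\Big).
\]
At the excluded triple, \eqref{ROS} holds if $d\ge2$.
\end{thm}

The corresponding theorem of \cite{H} requires $|V|\lesssim\langle\log\langle x\rangle\rangle^{-2}$ in addition to the hypotheses just recalled, and it does not reach $\beta=q/2$. The example $V=x^2$ shows that the strict inequalities in (A1) and (A2) are needed. We do not know whether (A1) suffices in Theorem \ref{rep}. The omitted pair $(2,\infty)$ fails for $d\ge2$, by the scaling argument in Section \ref{sec:os} and the known failure for $-\Delta$. We do not decide it for $d=1$.

Theorems \ref{main} and \ref{sharp} are proved in Section \ref{sec:abs}. Section \ref{sec:rep} contains the proofs of Theorems \ref{res} and \ref{rep}. For the latter we establish exponential dispersive decay for smooth uniformly concave potentials, and apply Theorem \ref{main} with a different mollification of the potential at each time scale. Scale dependent smoothing of coefficients is familiar from the theory of rough metrics, see for example \cite{Ta}. Appendix \ref{app} contains a Rellich type lemma.

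\subsubsection*{Notations}
\begin{itemize}
\item A pair $(q,r)\in[2,\infty]^2$ is $\sigma$-admissible if $\frac1q=\sigma(\frac12-\frac1r)$ and $(q,r,\sigma)\ne(2,\infty,1)$.
\item $\|W\|_{a,b}$ is the norm of $L^a_tL^b_x$, and $l^{p,1}$ is the Lorentz sequence space. Inner products are linear in the first variable, and $D_x=-i\nabla$.
\item $s_n(T)$ are the singular values of $T$, and $\Sch^\alpha$ is the Schatten class. $\Sch^\infty$ denotes all bounded operators. The weak class $\Sch^{\alpha,\infty}$ has the norm $\sup_nn^{1/\alpha-1}\sum_{i\le n}s_i(T)$.
\item $N=-\Delta+x^2$ and $\|u\|_\Sigma=\|N^{1/2}u\|_2$.
\end{itemize}

\section{A Keel-Tao theorem under approximate dispersion}\label{sec:abs}
\subsection{Abstract theorem}
We use the duality principle of \cite{FS}, the atomic decompositions of \cite{KT}, and a Whitney decomposition in time as in \cite{Fo}. Put $U(t)=\Gamma e^{-itH}$ and $B_j(t)=e^{itH}e^{-it(H+E_j)}$. Then $B_j$ is unitary and strongly $C^1$, and
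\begin{equation}\label{B}
\|B_j'(t)\|\le2^{-j}\delta_j,\qquad\|U(t)B_j(t)B_j(s)^*U(s)^*\|_{1\to\infty}\lesssim2^{-j\sigma}\quad(2^j\le|t-s|\le2^{j+2}).
\end{equation}

\begin{remark}\label{family}
The proof uses only \eqref{B} and the unitarity of $B_j$. Thus Theorem \ref{main} holds for every uniformly bounded family $U(t):\mathcal H\to L^2(X)$, strongly measurable together with its adjoint, for which such $B_j$ exist. The case $B_j=1$ is the setting of \cite{KT} and \cite{HT}.
\end{remark}

Define $a,b$ by $\frac1a=\frac12-\frac1q$ and $\frac1b=\frac12-\frac1r$. Then $(\frac q2)'=\frac a2$ and $(\frac{2r}{r+2})'=b$, and admissibility gives $\frac1a+\frac\sigma b=\frac12$. We call $W(t,x)$ \emph{elementary} if it is a finite sum of products of a boundedly supported simple function of $t$ and an integrable simple function of $x$. Define $S_W:\mathcal H\to L^2(\R\times X)$ by $S_Wf=W(t)U(t)f$. For nonincreasing $\nu_n\ge0$,
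\[
\iint|W|^2\sum_n\nu_n|U(t)f_n|^2\,dxdt=\sum_n\nu_n\|S_Wf_n\|^2\le\sum_n\nu_ns_n(S_WS_W^*).
\]
Hence it suffices to prove
\begin{equation}\label{dual}
\|S_WS_W^*\|_{\Sch}\lesssim\|W\|_{a,b}^2
\end{equation}
for elementary $W\ge0$. Here $\Sch=\Sch^\alpha$ with $\alpha=\beta'$ for \eqref{OS}, and $\Sch=\Sch^{\alpha,\infty}$ with $\alpha=a/2$ for \eqref{ROS}. These norms are lower semicontinuous under weak operator convergence. They satisfy
\begin{equation}\label{ideal}
\Big\|\bigoplus_iT_i\Big\|_\Sch\le\big\|\|T_i\|_\Sch\big\|_{l^\alpha_i},\qquad
\|S_1BS_2^*\|_\Sch\le\|B\|\,\|S_1S_1^*\|_\Sch^{1/2}\|S_2S_2^*\|_\Sch^{1/2}
\end{equation}
by the inequalities of H\"older and Horn.

Let $\mathcal W_j$ be the set of pairs $(I,J)$ of dyadic intervals of length $2^j$ which do not touch, but whose parents touch. The rectangles $I\times J$, over all $j$, partition $\{t\ne s\}$. For $(I,J)\in\mathcal W_j$ we have $I=J+i2^j$ with $|i|\in\{2,3\}$, so that $2^j\le|t-s|\le2^{j+2}$ on $I\times J$. The operator
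\[
\Pi_jT=\sum_{(I,J)\in\mathcal W_j}1_IT1_J
\]
is therefore a sum of four orthogonal direct sums, and $\|\Pi_jT\|_\Sch\le4\|T\|_\Sch$.

The first lemma is a form of the Littlewood-Paley inequality for Schatten classes (cf.\ \cite{B2}; a related bound is used in \cite{GHT}). We prove it by Cotlar's doubling argument.

\begin{lemma}\label{LP}
Let $\Sch=\Sch^\alpha$ with $2\le\alpha<\infty$, or $\Sch=\Sch^{\alpha,\infty}$ with $2<\alpha<\infty$. For finite sums,
\[
\Big\|\sum_j\Pi_jT_j\Big\|_\Sch\lesssim\Big(\sum_j\|T_j\|_\Sch^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
We claim that, for $p=2,4,8,\dots$ and $K\ge1$,
\[
\Big\|\sum_jT_j\Big\|_{\Sch^p}\lesssim_{p,K}\Big(\sum_j\|T_j\|_{\Sch^p}^2\Big)^{1/2}
\]
whenever $T_j$ is Hilbert-Schmidt with kernel supported in $K^{-1}2^j\le|t-s|\le K2^j$. For $p=2$ this follows from bounded overlap. Assume it for $p$ and all $K$. We may restrict $j$ to an arithmetic progression with large step depending on $K$. Then $T_j^*T_{<j}$, where $T_{<j}=\sum_{i<j}T_i$, satisfies the support condition with $2K$. Put $m=\max_k\|T_{<k}\|_{\Sch^{2p}}$ and $y^2=\sum_j\|T_j\|^2_{\Sch^{2p}}$. Expanding $T_{<k}^*T_{<k}$ gives
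\[
m^2\le y^2+2\max_k\Big\|\sum_{j<k}T_j^*T_{<j}\Big\|_{\Sch^p}\le y^2+Cym.
\]
So $m\lesssim y$, which proves the claim.

By density and complex interpolation, $\{T_j\}\mapsto\sum\Pi_jT_j$ is bounded from $l^2(\Sch^\alpha)$ to $\Sch^\alpha$ for $2\le\alpha<\infty$. The weak case follows by real interpolation, because $l^2(\Sch^{\alpha,\infty})\subset(l^2(\Sch^{\alpha_0}),l^2(\Sch^{\alpha_1}))_{\theta,\infty}$ when $\frac1\alpha=\frac{1-\theta}{\alpha_0}+\frac\theta{\alpha_1}$.
\end{proof}

The next lemma is responsible for the exponent $q$ in Theorem \ref{main}.

\begin{lemma}\label{measure}
Let $\theta>1/2$ and let $\mu$ be a finite measure on $\R$. Then
\[
e_j=\Big(\sum_{(I,J)\in\mathcal W_j}(\mu(I)\mu(J))^\theta\Big)^{1/\theta}\quad\text{satisfies}\quad\sum_je_j\lesssim_\theta\mu(\R)^2.
\]
\end{lemma}
\begin{proof}
We may assume $\theta\le1$ and $\mu(\R)=1$. Let $7J\supset I$ be the concentric enlargement of $J$. For $k\ge0$, say that $(I,J)$ is of class $k$ if $2^{-k-1}<\mu(7J)\le2^{-k}$, and define $e_{j,k}$ like $e_j$ using only these pairs. Each $\mathcal W_j$ contains $O(2^k)$ pairs of class $k$. For fixed $s$, the intervals $7J$ with $J\ni s$ are nested. Hence the union of all rectangles of class $k$ has $\mu\times\mu$ measure at most $2^{-k}$. H\"older's inequality now gives $\sum_je_{j,k}\lesssim2^{k(1/\theta-1)}2^{-k}$. By Minkowski's inequality,
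$(\sum_je_j)^\theta\le\sum_k(\sum_je_{j,k})^\theta\lesssim\sum_k2^{k(1-2\theta)}<\infty$.
\end{proof}

For $(I,J)\in\mathcal W_j$, let $T_{IJ}(W_1,W_2)$ be the operator with kernel
\[
1_I(t)W_1(t)U(t)B_j(t)B_j(s)^*U(s)^*\overline{W_2(s)}1_J(s).
\]
Put $T_j=\sum_{\mathcal W_j}T_{IJ}$ and $T=\sum_jT_j$. For elementary weights the last sum converges in norm, since $\|T_j\|=O(2^j)$ and $T_j=0$ for large $j$.

Let $c=\inf(I\cup J)$ and $\widetilde B(t)=B_j(t)B_j(c)^*$. Define $\widetilde S_W$ like $S_W$ with $U(t)\widetilde B(t)$ in place of $U(t)$. Then $T_{IJ}=\widetilde S_{1_IW_1}\widetilde S_{1_JW_2}^*$. For $W$ supported in $I\cup J$ we have
\begin{equation}\label{duhamel}
\widetilde S_W=S_W+\int_c^{c+2^{j+2}}1_{\{t>\tau\}}S_W\widetilde B'(\tau)\,d\tau,\qquad\int_c^{c+2^{j+2}}\|\widetilde B'(\tau)\|\,d\tau\le4\delta_j.
\end{equation}

\begin{proposition}\label{absorb}
Let $2<a\le\infty$, $2\le b<\infty$ and $\alpha\ge\max\{2,a/2\}$, with $2<\alpha<\infty$ if $\Sch$ is the weak class. Suppose $\delta\in l^p$, where
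\[
p=q\ \text{ if }a/2<\alpha<\infty,\qquad p=2\ \text{ if }\alpha=a/2<\infty,\qquad p=1\ \text{ if }\alpha=\infty.
\]
If $\|T(W,W)\|_\Sch\lesssim\|W\|_{a,b}^2$ for all elementary $W\ge0$, then \eqref{dual} holds.
\end{proposition}
\begin{proof}
Fix $W$ and a finite rank orthogonal projection $P$ on $L^2(X)$. Let $C_j$ be the best constant in
\[
\|PS_{1_IW}S_{1_IW}^*P\|_\Sch\le C_j\|1_IW\|_{a,b}^2
\]
for dyadic intervals $I$ of length $2^j$. The trace norm of this operator is $\lesssim\operatorname{rank}P\int_I\|W(t)\|_\infty^2dt$. Since $W$ is elementary and $a\ge2$, we get $\sup_jC_j<\infty$, with a bound which for now depends on $P$ and $W$. All constants below are independent of $P$ and $W$.

Let $I_0$ be a dyadic interval of length $2^k$, and put $W_0=1_{I_0}W$. Then
\[
P\big(S_{W_0}S_{W_0}^*-T(W_0,W_0)\big)P=\sum_{j<k}R_j,\qquad R_j=\Pi_jR_j.
\]
By \eqref{duhamel} and \eqref{ideal},
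\[
\|R_j\|_\Sch\lesssim\delta_jC_j\big\|\,\|1_IW_0\|_{a,b}\|1_JW_0\|_{a,b}\big\|_{l^\alpha(\mathcal W_j)}\lesssim\delta_jC_j\|W_0\|^2_{a,b}.
\]
We claim that
\begin{equation}\label{error}
\Big\|\sum_{j<k}R_j\Big\|_\Sch\lesssim\Big(\sum_{j<k}\delta_j^pC_j^p\Big)^{1/p}\|W_0\|_{a,b}^2.
\end{equation}
For $\alpha=\infty$ this is the triangle inequality, and for $\alpha=a/2<\infty$ it follows from Lemma \ref{LP}. If $a/2<\alpha<\infty$, use Lemma \ref{measure} with $d\mu=\|W_0(t)\|_b^a\,dt$ and $\theta=\alpha/a$. We have $\|R_j\|_\Sch\lesssim\delta_jC_je_j^{1/a}$. Lemma \ref{LP} and H\"older's inequality with $\frac12=\frac1q+\frac1a$ then give \eqref{error}.

It follows that $C_k^p\le y_k:=K+K\sum_{j<k}\delta_j^pC_j^p$ for some constant $K$. We have $y_{k+1}\le(1+K\delta_k^p)y_k$, and $y_k\to K$ as $k\to-\infty$ by the a priori bound. Thus $C_k^p\le K\exp(K\|\delta\|_{l^p}^p)$. The time support of $W$ lies in two dyadic intervals. Taking the supremum over $P$ proves \eqref{dual}.
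\end{proof}

We estimate $T$ by means of two observations. First, let $g\ge0$ be an integrable simple function with decreasing rearrangement $g^*$. For $\lambda>1$ and $1\le p<\infty$, put $g_n=g1_{\{g^*(\lambda^{n+1})<g\le g^*(\lambda^n)\}}$ and $c_n=\lambda^{n/p}g^*(\lambda^n)$. Then $g=\sum_ng_n$ is a finite sum with disjoint supports, and
\begin{equation}\label{atoms}
\|g_n\|_{p_1}\lesssim c_n\lambda^{n(1/p_1-1/p)}\quad(1\le p_1\le\infty),\qquad\|c\|_{l^p}\lesssim\|g\|_p.
\end{equation}
Second, let $W=\sum_\iota W_\iota$, where $\iota\in\Z$ or $\Z^2$ and the supports are disjoint. Then, for $\varepsilon>0$,
\begin{equation}\label{diag}
\|T(W_\iota,W_{\iota'})\|_\Sch\lesssim2^{-\varepsilon|\iota-\iota'|}c_\iota c_{\iota'}\quad\Longrightarrow\quad\|T(W,W)\|_\Sch\lesssim\|c\|_{l^{2\alpha}}^2.
\end{equation}
Indeed, the terms with a fixed difference $\iota-\iota'$ form an orthogonal direct sum, to which \eqref{ideal} applies. A grouping by relative indices also appears in \cite{HT}.

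\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{absorb}, it is enough to prove $\|T(W,W)\|_\Sch\lesssim\|W\|^2_{a,b}$.

(Step 1) A bounded operator $L^1\to L^\infty$ has a bounded kernel. Hence \eqref{B} and the boundedness of $U$ give the cases $b=2$ and $b=\infty$ of
\begin{equation}\label{block}
\|T_{IJ}(W_1,W_2)\|_{\Sch^b}\lesssim2^{-2j\sigma/b}\|1_IW_1\|_{2,b}\|1_JW_2\|_{2,b}.
\end{equation}
The other cases follow by complex interpolation. Applying H\"older's inequality in time and \eqref{ideal}, we obtain
\begin{equation}\label{level}
\|T_j(W_1,W_2)\|_{\Sch^\alpha}\lesssim2^{j(1-\frac1{a_1}-\frac1{a_2}-\frac\sigma{b_1}-\frac\sigma{b_2})}\|W_1\|_{a_1,b_1}\|W_2\|_{a_2,b_2}
\end{equation}
for $b_1=b_2\ge2$ and $a_1,a_2\ge2$, provided that
\begin{equation}\label{cond}
\frac1\alpha\le\min\Big\{\frac1{a_1}+\frac1{a_2},\ \frac1{2b_1}+\frac1{2b_2}\Big\}.
\end{equation}

In assertion 1 we may assume $\beta>1$. Then $2<a<2\alpha<\infty$ and $\alpha\ge b$. Apply \eqref{atoms} to $g(t)=\|W(t)\|_b$ with $\lambda=2$ and $p=a$, and split $W=\sum W_k$ accordingly in time. For $a_1,a_2$ near $a$, \eqref{level} gives
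\[
\|T_j(W_k,W_{k'})\|_{\Sch^\alpha}\lesssim2^{(k-j)(\frac1{a_1}-\frac1a)+(k'-j)(\frac1{a_2}-\frac1a)}c_kc_{k'}.
\]
We can choose $a_1,a_2$ so that the factor is $2^{-\varepsilon(|k-j|+|k'-j|)}$. Summing in $j$ and using \eqref{diag} and $l^a\subset l^{2\alpha}$ proves assertion 1.

(Step 2) From now on $2<b<\infty$, $a\ge2b>4$ and $\delta\in l^2$. We claim that \eqref{level} holds under \eqref{cond} for all $(b_1,b_2)$ near $(b,b)$ and all $a_1,a_2\ge4$. It suffices to prove
\begin{equation}\label{off}
\|T_{IJ}(W_1,W_2)\|_{\Sch^p}\lesssim2^{j(\frac12-\frac\sigma{b_1}-\frac\sigma{b_2})}\|1_IW_1\|_{4,b_1}\|1_JW_2\|_{4,b_2},\qquad\frac1p=\frac1{2b_1}+\frac1{2b_2}.
\end{equation}
Choose $b_0<\infty$ so large that $\frac1{a_0}=\frac12-\frac\sigma{b_0}>\frac14$. Assertion 1, in the form \eqref{dual}, and \eqref{duhamel} give $\|\widetilde S_{1_IW_1}\|_{\Sch^{2b_0}}\lesssim\|1_IW_1\|_{a_0,b_0}$. Also $\|\widetilde S_{1_JW_2}\|\lesssim\|1_JW_2\|_{2,\infty}$. Together with symmetry and \eqref{block}, this proves \eqref{off} when $(\frac1{b_1},\frac1{b_2})$ is one of
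\[
(0,0),\quad(1/b_0,0),\quad(0,1/b_0),\quad(1/2,1/2).
\]
The point $(1/b,1/b)$ is interior to their convex hull. The claim follows by interpolation.

(Step 3) Apply \eqref{atoms} to $W(t,\cdot)$ with $\lambda=2^\sigma$ and $p=b$. This gives $W=\sum W_n$ with coefficients $c_n(t)$. Since $a\ge b$,
\begin{equation}\label{coef}
\big\|\|c_n\|_{L^a}\big\|_{l^a_n}\lesssim\|W\|_{a,b}.
\end{equation}
Suppose $2b<a\le\infty$ and $\alpha=a/2$. Then \eqref{cond} holds for $a_1=a_2=a$ and $b_1,b_2$ near $b$. Varying $b_1,b_2$ gives
\[
\|T_j(W_n,W_{n'})\|_{\Sch^\alpha}\lesssim2^{-\varepsilon(|n-j|+|n'-j|)}\|c_n\|_{L^a}\|c_{n'}\|_{L^a}.
\]
Summation in $j$, \eqref{diag} and \eqref{coef} prove assertion 3 and the first part of assertion 2.

(Step 4) Let $a=2b$. Decompose each $c_n(t)$ as in Step 1. We obtain $W=\sum W_{kn}$ with disjoint supports and
\[
\|W_{kn}\|_{a_1,b_1}\lesssim c_{kn}2^{k(\frac1{a_1}-\frac1a)+\sigma n(\frac1{b_1}-\frac1b)},\qquad\|c\|_{l^a(\Z^2)}\lesssim\|W\|_{a,b}.
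\]
For small $\theta,y,y'$, condition \eqref{cond} is satisfied by
\[
\frac1\alpha=\frac1b+\theta,\qquad\frac1{a_{1,2}}=\frac1a+\frac\theta2\pm y,\qquad\frac1{b_{1,2}}=\frac1b+\theta\pm y'.
\]
Choosing the signs of $y,y'$ suitably, we get $\|T_j(W_{kn},W_{k'n'})\|_{\Sch^\alpha}\lesssim K\Lambda_j^\theta$, where
\[
K=2^{-\varepsilon(|k-k'|+|n-n'|)}c_{kn}c_{k'n'},\qquad\Lambda_j=2^{(k+k')/2+\sigma(n+n')-(1+2\sigma)j}.
\]
We now use Bourgain's summation argument \cite{B1}. Given $m\in\N$, sum the terms with $\Lambda_j\le m$ using a fixed $\theta>0$, and the others using a fixed $\theta<0$. Each of the two sums has norm $\lesssim Km^\theta$ in the corresponding class, so its $m$-th singular value is $\lesssim Km^{-1/b}$. Therefore $\|T(W_{kn},W_{k'n'})\|_{\Sch^{b,\infty}}\lesssim K$. Now \eqref{diag} completes the proof.
\end{proof}

We record two further consequences of the argument for use in Section \ref{sec:rep}.

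\begin{corollary}\label{extra}
Let $\delta\in l^1$, and let $(q,r)$ be $\sigma$-admissible with $r>2$.
\begin{enumerate}
\item If \eqref{appdisp} holds with two exponents $\sigma_0<\sigma<\sigma_1$, then \eqref{OS} holds with $\beta=\beta_*$.
\item If \eqref{appdisp} holds and $q=2$, then $\big\|\int_t^\infty U(t)U(s)^*F(s)\,ds\big\|_{2,r}\lesssim\|F\|_{2,r'}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For 1, put $\alpha=\max\{a/2,b\}$ and use \eqref{level} with $a_i=a$, $b_i=b$ and with $\sigma_0,\sigma_1$. This gives $\|T_j(W,W)\|_{\Sch^\alpha}\lesssim2^{-\varepsilon|j|}\|W\|_{a,b}^2$, and Proposition \ref{absorb} applies.

For 2, note that the bounds for $T$ and for the errors $R_j$ persist if we keep only the pairs with $I$ to the left of $J$. Hence the integral operator $G$ in the statement satisfies $\|WGW\|\lesssim\|W\|_{\infty,b}^2$. For elementary $F_1,F_2$, take $W=\sum_i(|F_i|/\|F_i(t)\|_{r'})^{r'/b}$. Then $\|W\|_{\infty,b}\le2$ and $\|F_i/W\|_{2,2}\le\|F_i\|_{2,r'}$, which bounds $\langle GF_1,F_2\rangle$ as required.
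\end{proof}

\subsection{Sharpness of the summability conditions}
The example is built so that the relevant spectral density is a Riesz product.

\begin{proof}[Proof of Theorem \ref{sharp}]
(Step 1) For $i\ge1$ put
\[
t_i=3\cdot8^i,\quad\theta_i=\epsilon_{3i+1}/2,\quad p_i=\sin\theta_i,\quad v_i^0=(1,0),\quad v_i^1=(\sin\theta_i,\cos\theta_i).
\]
Fix $n$, and write $t_\eta=\sum_{i\le n}\eta_it_i$. On $L^2(\R_y;(\C^2)^{\otimes n})$ let $H=D_y$ and
\[
\psi=2^{-n/2}\sum_{\eta\in\{0,1\}^n}1_{[t_\eta,t_\eta+1]}\,v_1^{\eta_1}\otimes\dots\otimes v_n^{\eta_n},\qquad\Gamma f=\langle f,\psi\rangle,
\]
with $X$ a single point. Then $\|\psi\|=1$ and
\begin{equation}\label{riesz}
k(t):=\Gamma e^{-itH}\Gamma^*=\sum_{\eta\in\{-1,0,1\}^n}(1-|t-t_\eta|)_+\prod_{i\le n}(p_i/2)^{|\eta_i|}.
\end{equation}
The summands have disjoint supports. If $i$ is the last index at which $\eta,\eta'\in\{0,1\}^n$ differ, all distances between points of $[t_\eta,t_\eta+1]$ and $[t_{\eta'},t_{\eta'}+1]$ lie in $L_i=(2^{3i+1},2^{3i+2})$. The interval $[2^j,2^{j+2}]$ meets $L_i$ only if $j\in\{3i,3i+1\}$. If it meets no $L_i$ with $i\le n$, we set $E_j=0$. Then \eqref{appdisp} holds for these $j$ with constant $1$.

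By the same separation, there is a function $\chi_i$ with Lipschitz constant at most $8^{-i}$ which equals $\eta_i$ on each $[t_\eta,t_\eta+1]$. Let $O_i(y)$ rotate the $i$-th factor by the angle $\theta_i\chi_i(y)$. For $j\in\{3i,3i+1\}$ define $H+E_j=O_i^*HO_i$. Then $2^j\|E_j\|\le2\theta_i\le\epsilon_j$. The vector $O_i\psi$ is $\psi$ with $v_i^1$ replaced by $(0,1)$. Hence $\Gamma e^{-it(H+E_j)}\Gamma^*$ is given by \eqref{riesz} with $p_i=0$, and it vanishes for $2^j\le|t|\le2^{j+2}$.

We take the direct sum of these systems over $n$, with $X=\N$. It satisfies \eqref{appdisp} for every $\sigma$. An estimate for the direct sum holds for each summand, uniformly in $n$.

(Step 2) In case 1, test with $\psi$. This bounds $\|k\|_q^q\approx\prod_{i\le n}(1+2(p_i/2)^q)$, so $p\in l^q$.

In case 3, convolution with $k\ge0$ is bounded on $L^2(\R)$. Its norm is $\int k=\prod_{i\le n}(1+p_i)$, so $p\in l^1$.

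In case 2, let $W=1_{[0,\tau]}$ and $s_m=s_m(S_WS_W^*)$. Testing \eqref{ROS} on the first $m$ eigenvectors of $S_W^*S_W$ gives $s_m\lesssim(\tau/m)^{1-2/q}$. Moreover $\sum s_m=\tau$. Since $1-2/q<1/2$,
\[
\int_0^\tau\!\!\int_0^\tau k(t-s)^2\,dtds=\sum_ms_m^2\lesssim\sum_{m\le\tau}(\tau/m)^{2-4/q}+\sum_{m>\tau}s_m\lesssim\tau.
\]
Letting $\tau\to\infty$ bounds $\|k\|_2^2\approx\prod_{i\le n}(1+p_i^2/2)$, so $p\in l^2$.

As $\epsilon$ is nonincreasing, it has the same summability as $p$.
\end{proof}

\section{Uniform resolvent and Strichartz estimates for repulsive Hamiltonians}\label{sec:rep}
We write $H_Q=-\Delta+Q$. Our model potentials $Q\in C^2(\R^d;\R)$ satisfy
\begin{equation}\label{virial}
-x\cdot\nabla Q\approx|x|^2,\qquad|(x\cdot\nabla)^2Q|\lesssim|x|^2\qquad\text{on }\R^d.
\end{equation}
In place of the logarithmic conjugate operator of \cite{BCHM} and \cite{H}, we use functions of the generator of dilations $A=\frac12(x\cdot D_x+D_x\cdot x)$. Bounded positive commutator methods for repulsive potentials go back to Lavine \cite{L}, and monotone functions of $A$ are used by Soffer \cite{So}. Put $R_\nu=(A+i\nu)^{-1}$ and
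\[
Mu=\big(\sqrt2D_xu,\ \sqrt{-x\cdot\nabla Q}\,u\big).
\]
Then $[H_Q,iA]=M^*M$ and $\|Mu\|_2\approx\|u\|_\Sigma$.

\begin{lemma}\label{comm}
There is $\mu_0\ge1$, depending only on $d$ and the constants in \eqref{virial}, such that the following hold for $u\in\mathcal S$.
\begin{enumerate}
\item $\|(A-\zeta)^{-1}Mu\|_2\approx\|(A-\zeta)^{-1}u\|_\Sigma$ for $|\im\zeta|\ge\mu_0$.
\item Let $m$ be a real function on $\R$ of the form
\begin{equation}\label{stieltjes}
m(\tau)=m(0)+\int_{|\nu|\ge1}\kappa(\nu)\Big(\frac1{\tau+i\nu}-\frac1{i\nu}\Big)d\nu,\qquad|\kappa(\nu)|\lesssim|\nu|^{1/4}.
\end{equation}
Then for $\mu\ge\mu_0$,
\[
\big|2\im\langle H_Qu,m(A/\mu)u\rangle-\mu^{-1}\langle m'(A/\mu)Mu,Mu\rangle\big|\lesssim\int_{|\nu|\ge\mu}|\kappa(\nu/\mu)|\,\|R_\nu Mu\|_2^2\frac{d\nu}{|\nu|}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The norm of $e^{isA}$ on $D(N^2)$ is $O(e^{4|s|})$. So $(A-\zeta)^{-1}$ preserves $D(N^2)$ for $|\im\zeta|>4$, which justifies the computations below. By \eqref{virial}, $[A,M]=\omega M$ for a bounded diagonal matrix function $\omega(x)$. For $|\im\zeta|\ge\max\{5,2\|\omega\|_\infty\}$ we thus have
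\[
M(A-\zeta)^{-1}u=\big(1-(A-\zeta)^{-1}\omega\big)^{-1}(A-\zeta)^{-1}Mu.
\]
This proves 1. Since $\|R_\nu v\|_2=\|R_{-\nu}v\|_2$, it also gives
\[
\langle[H_Q,iR_\nu]u,u\rangle=-\langle MR_\nu u,MR_{-\nu}u\rangle=-\langle R_\nu^2Mu,Mu\rangle+O\big(|\nu|^{-1}\|R_\nu Mu\|_2^2\big).
\]
Integration against $\kappa(\nu/\mu)\,d\nu$ over $|\nu|\ge\mu$ proves 2.
\end{proof}

\subsection{Kato-Yajima estimates with optimal weights}
We apply Lemma \ref{comm} with $\kappa(\nu)=\frac12(1-|\nu|^{-1})$, that is, to
\[
\theta(\tau)=\int_1^\infty\Big(1-\frac1\nu\Big)\frac{\tau\,d\nu}{\tau^2+\nu^2},\qquad|\theta|\le\frac\pi2,\qquad\theta'(\tau)=\int_1^\infty\frac{d\nu}{\nu(\tau^2+\nu^2)}.
\]
Put $\Theta_\mu=\theta(A/\mu)$. Then
\[
2\im\langle H_Qu,\Theta_\mu u\rangle\ge(\mu-C)\int_\mu^\infty\|R_\nu Mu\|_2^2\frac{d\nu}\nu.
\]
We enlarge $\mu_0$ and restrict the integral to $[\mu,2\mu]$ to obtain
\begin{equation}\label{pos}
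\mu\|R_{\pm\mu}u\|_\Sigma^2\lesssim\im\langle H_Qu,\Theta_\mu u\rangle\qquad(\mu\ge\mu_0).
\end{equation}
This extends to $u\in D(H_Q)$ by density. In particular, for such $u$,
\[
\|u\|_{(\mu)}:=\sup_{|\nu|\ge\mu}|\nu|^{1/2}\|R_\nu u\|_\Sigma<\infty.
\]
We have the elementary bounds
\begin{equation}\label{shell}
\|\one_kAv\|_2\lesssim2^k\|v\|_\Sigma,\qquad\|\one_kv\|_2\lesssim2^{-k}\|v\|_\Sigma.
\end{equation}
Writing $u=(A+i\mu_k)R_{\mu_k}u$ with $\mu_k=4^k\mu_0$, we deduce
\begin{equation}\label{shell2}
\|\one_ku\|_2\lesssim\mu_k^{1/2}\|R_{\mu_k}u\|_\Sigma\le\|u\|_{(\mu_k)}.
\end{equation}

\begin{lemma}\label{flux}
Let $u\in D(H_Q)$, $z\in\C$ and $f=(H_Q-z)u$. Then, uniformly in $z$ and $k\ge0$,
\[
\|u\|_{(\mu_k)}\lesssim|\im z|^{1/2}\|u\|_2+\sum_l\min\{1,2^{l-k}\}\|\one_lf\|_2.
\]
\end{lemma}
\begin{proof}
We have $AR_\nu R_{-\nu}=\frac12(R_\nu+R_{-\nu})$, and the norm of $R_\nu$ on $\Sigma$ is $O(|\nu|^{-1})$. Hence \eqref{shell} gives, for $\mu\ge\mu_k$,
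\[
\|\one_l\Theta_\mu u\|_2\lesssim\|u\|_{(\mu_k)}\int_\mu^\infty\min\{2^l\nu^{-3/2},2^{-l}\nu^{-1/2}\}\,d\nu\lesssim\min\{1,2^{l-k}\}\|u\|_{(\mu_k)}.
\]
Insert $H_Qu=zu+f$ in \eqref{pos}, take the supremum over $\mu\ge\mu_k$, and solve the resulting quadratic inequality.
\end{proof}

We shall use Kato's theorem \cite{K2}. If $G$ is bounded and $\sup_z\|G(H-z)^{-1}G^*\|\le K$, then $\|Ge^{-itH}f\|_{2,2}^2\lesssim K\|f\|_2^2$, and the range of $G^*$ lies in the absolutely continuous subspace. We shall also use Caccioppoli's inequality. Since the potential is $O(\langle x\rangle^2)$, it reads
\begin{equation}\label{cacc}
\|\one_k\nabla u\|_2\lesssim2^k\|\widetilde\one_ku\|_2+2^{-k}\|\widetilde\one_kHu\|_2,\qquad\widetilde\one_k=\one_{k-1}+\one_k+\one_{k+1},\quad k\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{res}]
(Step 1) Let $\chi\in C_0^\infty$ be radial, nonincreasing and equal to $1$ on a large ball. Choose $K\ge V_L$ on its support, and put $Q=-x^2+(1-\chi)V_L+\chi K$. As $(K-V_L)\,x\cdot\nabla\chi\le0$, condition (A1) implies \eqref{virial}. Thus $H=H_Q+V_1$ with $V_1$ short range. Put $v_l=\|\one_lV_1\|_\infty$.

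By \eqref{shell2}, the estimate \eqref{besov} follows from $\|u\|_{(\mu_0)}\lesssim\sum_l\|\one_l(H-z)u\|_2$. Suppose that this fails. Then there are $u_n\in D(H)$ and $z_n\in\C$ with
\[
\|u_n\|_{(\mu_0)}=1,\qquad\sum_l\|\one_lf_n\|_2\to0,\qquad f_n=(H-z_n)u_n.
\]
By \eqref{shell2}, $\|\one_ku_n\|_2\lesssim1$, and so $|\im z_n|\|u_n\|_2^2=|\im\langle f_n,u_n\rangle|\to0$.

For fixed $\nu\ge\mu_0$, the sequence $i\nu R_\nu u_n$ is bounded in $\Sigma$, hence precompact in $L^2$. Also
\[
\|\one_k(u_n-i\nu R_\nu u_n)\|_2=\|\one_kAR_\nu u_n\|_2\lesssim2^k\nu^{-1/2}.
\]
So a subsequence converges in $L^2_{\rm loc}$ to some $u$. Apply Lemma \ref{flux} to $(H_Q-z_n)u_n=f_n-V_1u_n$ and let $n\to\infty$. By dominated convergence, the bounded sequence $y_k=\|\one_ku\|_2$ satisfies
\begin{equation}\label{limit}
1\lesssim\sum_lv_ly_l,\qquad y_k\lesssim\sum_l\min\{1,2^{l-k}\}v_ly_l.
\end{equation}
In particular $u\ne0$. If $|z_n|\to\infty$, then $u_n=z_n^{-1}(Hu_n-f_n)\to0$ as distributions, which is impossible. Passing to a subsequence, $z_n\to\lambda$, and $\lambda$ is real because $|\im z_n|\|u_n\|_2^2\to0$. Thus $(H-\lambda)u=0$ as distributions.

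(Step 2) For $L\ge1$ put $Y_L=\sup_k\min\{2^k,L\}y_k<\infty$. By \eqref{limit},
\[
Y_L\lesssim\sum_l\min\{2^l,L\}v_ly_l\le\sum_{l\le l_0}2^lv_ly_l+Y_L\sum_{l>l_0}v_l.
\]
For large $l_0$ the last term can be absorbed. Letting $L\to\infty$ gives $y_k\lesssim2^{-k}$. Lemma \ref{rellich} now shows $u=0$, a contradiction. This proves \eqref{besov}. If $\sum_kw(2^k)^2<\infty$, the weighted estimate follows from \eqref{besov} by the Cauchy-Schwarz inequality.

(Step 3) We prove the converse. By \eqref{besov} and Kato's theorem, $H$ has purely absolutely continuous spectrum and
\begin{equation}\label{smooth}
\sup_k\|\one_ke^{-itH}f\|_{2,2}\lesssim\|f\|_2.
\end{equation}
Let $0\ne f\in D(H)$ and $u=e^{-itH}f$. Put $\chi_k=\chi_0(2^{-k}\cdot)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $\{|x|\le1/2\}$ and supported in $\{|x|<1\}$. Since $\chi_k(H+i)^{-1}$ is compact, $\langle\chi_ku(t),u(t)\rangle\to0$ as $t\to\infty$. By \eqref{cacc},
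\[
\Big|\frac d{dt}\langle\chi_ku,u\rangle\Big|\lesssim2^{-k}\|\one_ku\|_2\|\one_k\nabla u\|_2\lesssim\|\widetilde\one_ku\|_2^2+2^{-4k}\|\widetilde\one_ke^{-itH}Hf\|_2^2.
\]
Integrating and applying \eqref{smooth} to $Hf$, we find $\|\widetilde\one_ku\|_{2,2}\gtrsim\|f\|_2$ for all large $k$. Hence $\|w(|x|)u\|_{2,2}=\infty$ if $\sum_kw(2^k)^2=\infty$. By Kato's theorem the weighted resolvent is then unbounded.
\end{proof}

\subsection{Dispersive estimates for uniformly concave potentials}
In this subsection $Q$ is smooth, $L\ge1$ is a parameter, and
\begin{equation}\label{concave}
\nabla^2Q\le-c_0<0,\qquad|\partial^\alpha Q|\le C_\alpha L^{|\alpha|-2}\quad(|\alpha|\ge2).
\end{equation}
We recall Fujiwara's theorem \cite{Fu}. For a smooth real potential whose derivatives of order at least two are bounded, $e^{-itH_Q}$ acts continuously on $\mathcal S$, and $\|e^{-itH_Q}\|_{1\to\infty}\lesssim|t|^{-d/2}$ for small $t\ne0$. The following result treats the remaining times.

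\begin{proposition}\label{decay}
Assume \eqref{concave} and let $t_0>0$. There are $c,C>0$, depending only on $d,t_0,c_0$ and the $C_\alpha$, such that
\[
\|e^{-itH_Q}\|_{1\to\infty}\le CL^Ce^{-c|t|}\qquad(|t|\ge t_0).
\]
\end{proposition}

For $z=(y,\eta)\in\R^{2d}$ put $\pi(z)v(x)=e^{i\eta\cdot(x-y)}v(x-y)$. Let $z(t)$ be a classical trajectory, so $\dot y=2\eta$ and $\dot\eta=-\nabla Q(y)$. A direct computation shows that, for a suitable real phase $\varphi(t)$, the substitution $u=e^{i\varphi(t)}\pi(z(t))v$ changes the potential of the Schr\"odinger equation into
\begin{equation}\label{center}
Q_t(x)=Q(x+y(t))-Q(y(t))-x\cdot\nabla Q(y(t)).
\end{equation}
Let $U(t,s)$ be the propagator for $Q_t$. The potentials $Q_t$ satisfy \eqref{virial} uniformly in $t$, in $L$ and in the trajectory.

\begin{lemma}\label{local}
For $t\ge s$ we have $\|N^{-1}U(t,s)N^{-1}\|_{2\to2}\lesssim e^{-c(t-s)}$, uniformly in $L$ and in the trajectory.
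\end{lemma}
\begin{proof}
The function $m(\tau)=\exp(-\frac14\operatorname{arsinh}\tau)$ is holomorphic outside $\{i\nu:\nu\in\R,\ |\nu|\ge1\}$ and is $O((1+|\tau|)^{1/4})$ there. Cauchy's formula for $(m(\tau)-m(0))/\tau$ gives \eqref{stieltjes}. On $\R$,
\[
g:=-m'=\frac m{4\langle\tau\rangle},\qquad\langle\tau\rangle^{-5/4}\lesssim g\lesssim\langle\tau\rangle^{-3/4}.
\]
The error in Lemma \ref{comm} is controlled by
\[
\int_\mu^\infty\frac{(\nu/\mu)^{1/4}\,d\nu}{\nu(\tau^2+\nu^2)}\lesssim\mu^{-2}\langle\tau/\mu\rangle^{-7/4}\lesssim\mu^{-2}g(\tau/\mu).
\]
Fix $\mu$ large. For a solution $u(t)=U(t,s)u(s)$ in $\mathcal S$ we obtain
\[
\frac d{dt}\langle m(A/\mu)u,u\rangle=2\im\langle H_{Q_t}u,m(A/\mu)u\rangle\le-c\langle g(A)Mu,Mu\rangle.
\]
Next, $g(\tau)\approx\int g(\rho)|\tau-\rho-i\mu|^{-2}d\rho$. Indeed, $g(\rho)\approx g(\tau)$ for $|\rho-\tau|\le\langle\tau\rangle/2$, and the other $\rho$ contribute $O(\langle\tau\rangle^{-7/4})$. Also $\|\langle A\rangle^{1/2}v\|_2\lesssim\|v\|_\Sigma$, by interpolation from $\|Av\|_2\lesssim\|Nv\|_2$. Hence part 1 of Lemma \ref{comm} gives
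\[
\langle g(A)Mu,Mu\rangle\approx\int g(\rho)\|(A-\rho-i\mu)^{-1}u\|_\Sigma^2\,d\rho\gtrsim\langle\langle A\rangle g(A)u,u\rangle\approx\langle m(A/\mu)u,u\rangle.
\]
So $\langle m(A/\mu)u,u\rangle$ decays exponentially. Up to constants, it lies between $\|N^{-1}u\|_2^2$ and $\|Nu\|_2^2$.
\end{proof}

To pass from Lemma \ref{local} to a pointwise bound we use wave packets, as in \cite{KoT}.

\begin{proof}[Proof of Proposition \ref{decay}]
After a dilation and by taking adjoints, we may assume $t=T\ge3$. Let $x_0,x_1\in\R^d$. Minimizing $\int_0^T(\frac14|\dot y|^2-Q(y))\,dt$ yields a trajectory with $y(0)=x_0$ and $y(T)=x_1$. By \eqref{center} and a partition of unity, it suffices to prove
\begin{equation}\label{goal}
|\langle U(T,0)f,g\rangle|\lesssim L^Ce^{-cT}
\end{equation}
for $f,g\in C_0^\infty(\{|x|<1\})$ with $\|f\|_1=\|g\|_1=1$, uniformly in the trajectory.

Let $\phi$ be the normalized Gaussian. The map $\mathcal Tf(z)=(2\pi)^{-d/2}\langle f,\pi(z)\phi\rangle$ is an isometry into $L^2(\R^{2d})$, and $\|N\mathcal T^*F\|_2\lesssim\|\langle z\rangle^2F\|_2$. The contractions $\mathcal U(t,s)=\mathcal TU(t,s)\mathcal T^*$ satisfy the composition law. Below, $n$ is an arbitrary positive integer, and the exponent in $L^C$ may depend on $n$.

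(Step 1) Let $1\le t-s\le2$. Let $K$ be the kernel of $\mathcal U(t,s)$, and $\Phi$ the classical flow of \eqref{center} from $s$ to $t$. We claim that
\begin{equation}\label{kernel}
|K(w,z)|\lesssim L^n\langle w-\Phi(z)\rangle^{-n}.
\end{equation}
Center once more, now along the trajectory starting at $z$. Up to a phase, $U(t,s)\pi(z)\phi=\pi(\Phi(z))v(t)$. Here $v(s)=\phi$, and the equation for $v$ has a potential $\widetilde Q$ satisfying \eqref{concave} and $|\nabla\widetilde Q|\lesssim|x|$. Put $e_k=\sum_{|\alpha|+|\gamma|\le k}\|x^\alpha\partial^\gamma v\|_2$. For $|\alpha|+|\gamma|\le k$,
\[
\|[x^\alpha\partial^\gamma,H_{\widetilde Q}]v\|_2\lesssim e_k+\sum_{2\le i\le k}L^{i-2}e_{k-i}.
\]
Gronwall's inequality for $\sum_{k\le n}L^{-k}e_k$ gives $e_n(t)\lesssim L^n$. Since $|\mathcal Tv(z)|\lesssim e_n\langle z\rangle^{-n}$, this proves \eqref{kernel}.

(Step 2) Put $h(x,\xi)=x\cdot\xi$. The flow fixes $0$, is uniformly bi-Lipschitz on these time intervals, and satisfies $\dot h=2|\xi|^2-x\cdot\nabla Q_t\gtrsim|z|^2$. So $h(\Phi(z))\ge h(z)+c|z|^2$. If $|w-\Phi(z)|\le\varepsilon(|z|+|w|)$ with $\varepsilon$ small, it follows that $|w|\approx|z|$ and $h(w)\ge h(z)+\frac c2|z|^2$. By \eqref{kernel}, there is therefore $\kappa>0$ such that
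\begin{equation}\label{escape}
h(w)-h(z)\le2\kappa(|z|^2+|w|^2)\quad\Longrightarrow\quad|K(w,z)|\lesssim L^n\langle(z,w)\rangle^{-n}.
\end{equation}
Let $\rho\in\R$. If $h(w)\le\rho<h(z)$, then \eqref{escape} applies and $|z|^2+|w|^2\ge2|\rho|$. Thus $1_{\{h\le\rho\}}\mathcal U(t,s)1_{\{h>\rho\}}$ has Hilbert-Schmidt norm $\lesssim L^C\langle\rho\rangle^{-n}$. Divide $[1,T-1]$ into steps of length between $1$ and $2$. Telescoping gives
\begin{equation}\label{monotone}
\|1_{\{h\le\rho\}}\mathcal U(T-1,1)1_{\{h>\rho\}}\|_{2\to2}\lesssim TL^C\langle\rho\rangle^{-n}.
\end{equation}

(Step 3) Put $F=\mathcal U(1,0)\mathcal Tf$ and $G=\mathcal U(T,T-1)^*\mathcal Tg$. We have $|\mathcal Tf(x,\xi)|+|\mathcal Tg(x,\xi)|\lesssim\langle x\rangle^{-n}$. By \eqref{kernel}, $|F|+|G|\lesssim L^C$. Moreover
\begin{equation}\label{cones}
|F(w)|\lesssim L^C\langle w\rangle^{-n}\ \text{ if }h(w)\le\kappa|w|^2,\qquad|G(w)|\lesssim L^C\langle w\rangle^{-n}\ \text{ if }h(w)\ge-\kappa|w|^2.
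\end{equation}
To see the first bound, consider $z=(x,\xi)$ in $F(w)=\int K(w,z)\mathcal Tf(z)\,dz$. Either \eqref{escape} applies, or $h(z)<-\kappa(|z|^2+|w|^2)$. In the second case $|x|\gtrsim|z|+|w|$, and $\mathcal Tf$ supplies the decay. The bound for $G$ is symmetric.

Split $F=\sum_{k\ge0}F_k$ and $G=\sum_{l\ge0}G_l$ over the dyadic shells of $\R^{2d}$. Then
\[
\langle U(T,0)f,g\rangle=\sum_{k,l}I_{kl},\qquad I_{kl}=\langle\mathcal U(T-1,1)F_k,G_l\rangle.
\]
Lemma \ref{local} gives $|I_{kl}|\lesssim L^Ce^{-cT}2^{(d+2)(k+l)}$. For a second bound, take $\rho=\kappa4^{k-1}$ if $k\ge l$, and $\rho=-\kappa4^{l-1}$ if $k<l$. By \eqref{cones}, both $1_{\{h\le\rho\}}F_k$ and $1_{\{h>\rho\}}G_l$ have $L^2$ norm $\lesssim L^C2^{-n\max\{k,l\}}$. With \eqref{monotone} we get $|I_{kl}|\lesssim TL^C2^{-n\max\{k,l\}}$. For $n>2d+4$, the geometric mean of the two bounds is summable in $k,l$. This proves \eqref{goal}.
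\end{proof}

\subsection{The range of the orthonormal Strichartz estimates}\label{sec:os}
We first treat a uniformly concave $C^2$ potential by Theorem \ref{main}. We then add the short range part by smooth perturbation theory, in the manner of \cite{RS} and \cite{H1}. We use the Gohberg-Krein theorem \cite{GK}: the triangular truncation $T(t,s)\mapsto1_{\{s<t\}}T(t,s)$ is bounded on $\Sch^p$ for $1<p<\infty$. By interpolation it is also bounded on $\Sch^{p,\infty}$.

\begin{proof}[Proof of Theorem \ref{rep}]
(Step 1) Let $\chi\in C_0^\infty$ equal $1$ on the unit ball, and put
\[
Q=-x^2+V_L-K\langle x\rangle\chi(x/R).
\]
The Hessian of $\langle x\rangle\chi(x/R)$ is at least $\langle x\rangle^{-3}$ for $|x|\le R$, and is $O(1/R)$ elsewhere. Choosing first $K$ and then $R$ large, we get $-C\le\nabla^2Q\le-c$ on $\R^d$. Translate the origin to the maximum point of $Q$. Then \eqref{virial} holds, and $H=H_Q+V_1$ with $V_1$ short range. Both $H$ and $H_Q$ satisfy \eqref{smooth}.

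Let $Q^L$ be the convolution of $Q$ with an even nonnegative mollifier of width $1/L$. It satisfies \eqref{concave} uniformly in $L\ge1$, and $\|Q^L-Q\|_\infty\lesssim L^{-2}$. Set
\[
E_j=Q^{L_j}-Q,\qquad L_j=\max\{1,2^j\}.
\]
Then $\delta_j\lesssim2^{-|j|}$. By Fujiwara's theorem and Proposition \ref{decay}, $H_Q$ satisfies \eqref{appdisp} for every $\sigma\ge d/2$.

A pair in the stated range is $\sigma$-admissible for some $\sigma\ge d/2$. We apply Theorem \ref{main} if $\sigma=d/2$, and part 1 of Corollary \ref{extra} if $\sigma>d/2$. This proves all the asserted estimates for $H_Q$, in the form \eqref{dual}.

(Step 2) We transfer them to $H$, considering $t\ge0$ by symmetry. Write $V_1=v_1v_2$ with real factors and $|v_1|=|v_2|$. By \eqref{smooth}, the maps $Z_1f=v_1e^{-itH_Q}f$ and $Z_2f=v_2e^{-itH}f$ are bounded from $L^2$ to $L^2((0,\infty)\times\R^d)$. Let $S_W$ be defined with $H_Q$, and let $\triangle$ denote the triangular truncation. Duhamel's formula reads
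\[
We^{-itH}=S_W-i\,\triangle(S_WZ_1^*)Z_2.
\]
If $q>2$, we may assume $\alpha=\beta'<\infty$. The Gohberg-Krein theorem in $\Sch^{2\alpha}$, or in $\Sch^{2\alpha,\infty}$ for \eqref{ROS}, then gives \eqref{dual} for $H$.

(Step 3) Let $q=2$, so that $r<\infty$. We first check that $\Theta_\mu$ is bounded on $L^r$, uniformly for $\mu\ge\mu_0$ with $\mu_0$ large. Under the isometry $u\mapsto e^{ds/r}u(e^s\omega)$ onto $L^r(\R_s\times\mathbb S^{d-1})$, it becomes the Fourier multiplier
\[
\theta\big(\mu^{-1}(D_s-id(\tfrac12-\tfrac1r))\big).
\]
The function $\theta$ is bounded and holomorphic on $\{|\im\tau|<\frac12(1+|\re\tau|)\}$. Cauchy's estimate and Mikhlin's theorem give the claim.

Let $F$ be elementary and $u(s)=\int_s^\infty e^{-i(s-t)H_Q}F(t)\,dt$. By Step 1, duality and part 2 of Corollary \ref{extra},
\[
\|u\|_{\infty,2}+\|u\|_{2,r}\lesssim\|F\|_{2,r'}.
\]
We have $\frac d{ds}\langle\Theta_\mu u,u\rangle=2\im\langle H_Qu-iF,\Theta_\mu u\rangle$. Integrating and using \eqref{pos} and \eqref{shell2}, we obtain
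\[
\|\one_ku\|_{2,2}^2\lesssim\|u\|_{\infty,2}^2+\int|\langle F,\Theta_{\mu_k}u\rangle|\,ds\lesssim\|F\|_{2,r'}^2.
\]
The first inequality is justified by approximating $F$ in $L^1_tL^2_x$ by $D(H_Q)$-valued functions. Up to a factor of modulus one, the Duhamel term paired with $F$ is $\int_0^\infty\langle V_1e^{-isH}f,u(s)\rangle\,ds$. By \eqref{smooth}, it is
\[
\lesssim\sum_k\|\one_kV_1\|_\infty\|f\|_2\|F\|_{2,r'}.
\]
This finishes the proof of sufficiency.

(Step 4) Conversely, assume \eqref{OS}. For $h>0$ put $H^h=-\Delta-h^4x^2+h^2V(hx)$. By scaling, \eqref{OS} holds for $H^h$ with constant $O(h^{2(d/2-2/q-d/r)})$. As $h\to0$, $H^h\to-\Delta$ on the common core $C_0^\infty$, so the propagators converge strongly and locally uniformly in time. Fatou's lemma shows that $\frac2q+\frac dr\ge\frac d2$. In the case of equality, it also shows that \eqref{OS} holds for $-\Delta$. By \cite{FLLS}, this is false at the excluded triple.

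Next fix a unit vector $f$. Since $e^{itH}f\to0$ weakly, we can choose $t_1,\dots,t_n$, more than one unit apart, such that the Gram matrix of $g_i=e^{it_iH}f$ has norm at most $2$. The operator $\sum_i\langle\cdot,g_i\rangle g_i$ has rank at most $n$ and norm at most $2$. Diagonalizing it and applying \eqref{OS} gives
\[
n^{2/q}\|e^{-itH}f\|_{L^q([0,1];L^r)}^2\le\Big\|\sum_i|e^{-i(t-t_i)H}f|^2\Big\|_{q/2,r/2}\lesssim n^{1/\beta}.
\]
Hence $\beta\le q/2$.

Finally, let $f_1,\dots,f_n$ be the Hermite functions whose eigenvalues for $N$ are at most $R^2$, so that $n\approx R^{2d}$. Gronwall's inequality gives $\|e^{-itH_{Q^1}}f_i\|_\Sigma\lesssim R$ for $|t|\le1$. The difference $H-H_{Q^1}$ is bounded. Hence there are $t_1,C>0$, independent of $R$, such that each $e^{-itH}f_i$ has mass at least $1/2$ in $\{|x|\le CR\}$ for $|t|\le t_1$. H\"older's inequality and \eqref{OS} give $R^{d(1+2/r)}\lesssim R^{2d/\beta}$. Letting $R\to\infty$, we obtain $\beta\le\frac{2r}{r+2}$.
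\end{proof}

\appendix
\section{A Rellich type lemma}\label{app}
The following lemma was used in the proof of Theorem \ref{res}. We adapt Kato's monotonicity argument \cite{K1} to potentials satisfying \eqref{virial}.

\begin{lemma}\label{rellich}
Let $Q$ satisfy \eqref{virial}, let $V_1$ be short range, and let $\lambda\in\R$. If $(H_Q+V_1-\lambda)u=0$ and $\|\one_ku\|_2\lesssim2^{-k}$, then $u=0$.
\end{lemma}
\begin{proof}
By elliptic regularity $u\in H^2_{\rm loc}$. Put $v(\rho)=\rho^{(d-1)/2}u(\rho\,\cdot)\in L^2(\mathbb S^{d-1})$ and $\Lambda=-\Delta_{\mathbb S^{d-1}}\ge0$, with $\Lambda=0$ if $d=1$. Then
\[
v''=(\rho^{-2}\Lambda+Q-\lambda+V_2)v,\qquad V_2=V_1+\frac{(d-1)(d-3)}{4\rho^2}=o(1).
\]
For large $\rho$ we have $-Q\approx\rho^2$ and $-\partial_\rho Q\approx\rho$. Put $v_m=\rho^mv$ and
\begin{align*}
F&=\|v'\|^2+\langle(\lambda-Q-\rho^{-2}\Lambda)v,v\rangle,\\
F_m&=\|v_m'\|^2+\langle(\lambda-1-Q+\rho^{-2}(m(m+1)-\Lambda))v_m,v_m\rangle.
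\end{align*}
These functions are locally absolutely continuous, and the equation gives
\begin{align*}
(\rho^{1/2}F)'&\ge\tfrac12\rho^{-1/2}\|v'\|^2+c\rho^{3/2}\|v\|^2-2\rho^{1/2}|\langle V_2v,v'\rangle|\ge0,\\
(\rho^2F_m)'&\ge(4m+2)\rho\|v_m'\|^2+c\rho^3\|v_m\|^2-2\rho^2|\langle(V_2-1)v_m,v_m'\rangle|\ge0
\end{align*}
for $\rho\ge\rho_0$ and all large $m$, with $\rho_0$ independent of $m$.

Suppose that $v(\rho_1)\ne0$ for some $\rho_1\ge\rho_0$. Fix $m$ so large that $F_m(\rho_1)>0$. Then for $\rho\ge\rho_1$,
\[
0<\rho^{-2m}F_m=F+\frac m\rho(\|v\|^2)'+\Big(\frac{m(2m+1)}{\rho^2}-1\Big)\|v\|^2.
\]
Since $\|v\|^2$ is integrable, $(\|v\|^2)'\le0$ at arbitrarily large $\rho$. So $F>0$ at some point beyond $\rho_0$, and $F\gtrsim\rho^{-1/2}$ from there on. This gives $\int_R^{2R}F\,d\rho\gtrsim R^{1/2}$ for large $R$. On the other hand, the decay assumption and \eqref{cacc} give $\int_R^{2R}F\,d\rho\lesssim1$.

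Hence $u$ has compact support. Unique continuation for locally bounded potentials shows that $u=0$.
\end{proof}

\end{document}
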